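\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\im}{im}

\title{A short proof of the optimal bound on spanning tree embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang that an $n$-vertex tree has at most $(d/e)^n\exp(o_d(1)n)$ embeddings into an $n$-vertex graph of maximum degree $d$. The tree is embedded one vertex at a time, and the count is controlled by a potential that depends only on the set of unused vertices. The proof needs no entropy, no decomposition of the tree and no appeal to Br\'egman's inequality. It also improves the error term $o_d(1)$ from $O((\log^2d/d)^{1/3})$ to $O(\log d/\sqrt d)$.
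\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting spanning tree embeddings}
In how many ways can a given tree $T$ be placed inside a graph $G$ with the same number $n$ of vertices? Let $\inj(T,G)$ be the number of \emph{embeddings} of $T$ into $G$, that is, of injections $V(T)\to V(G)$ sending edges to edges. If $\Delta(G)\le d$, then the root of $T$ has $n$ possible images and every later vertex has at most $d$, so $\inj(T,G)\le nd^{n-1}$. This count ignores the fact that the vertices of $G$ are gradually used up. Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite[Theorem~1.1]{BBKW} showed that, for $d\ge2$ and an absolute constant $C$,
\begin{equation}\label{eq:BBKW}
    \inj(T,G)\le\left(\frac de\right)^n
    \exp\left(C\left(\frac{\log^2d}{d}\right)^{1/3}n\right).
\end{equation}
The constant $e$ is best possible, since $\inj(T,K_n)=n!$. We give a simpler proof of their theorem, with a smaller error term. All logarithms are natural.

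\begin{theorem}\label{thm:main}
For every integer $d\ge2$, every tree $T$ on $n$ vertices and every graph $G$ on $n$ vertices with $\Delta(G)\le d$,
\[
    \inj(T,G)\le\left(\frac de\right)^n
    \exp\left(\frac{\log d+5}{\sqrt d}\,n\right).
\]
\end{theorem}

This implies \eqref{eq:BBKW} with $C=9$. Indeed, $5\le8\log d$, and $u=\log d/\sqrt d$ is at most $1$, so $u\le u^{2/3}=(\log^2d/d)^{1/3}$.

The proof in~\cite{BBKW} splits $T$ into layers of leaves and a core, and splits the core into paths. It applies Br\'egman's inequality to the core and to each layer, and then bounds the entropy of the resulting partition of $V(G)$ by conditioning on a random sample. Our proof is a weighted version of the greedy count above. It treats all trees alike, and uses only a geometric series and elementary estimates for the exponential function.

\subsection{Anticoncentration of random spanning trees}
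A connected $d$-regular graph on $n$ vertices has at least $d^n\exp(-o_d(1)n)$ spanning trees~\cite{Alon}. As noted in~\cite[Corollary~1.2]{BBKW}, dividing \eqref{eq:BBKW} by this number shows that a uniformly random spanning tree lies in any given isomorphism class with probability at most $\exp(-(1-o_d(1))n)$. This had been conjectured by Lee~\cite{Lee}, who proved the bound $\exp(-\Omega(n))$ for large $d$. Theorem~\ref{thm:main} therefore also shortens the proof of Lee's conjecture.

\subsection{Related results}
Br\'egman's inequality~\cite{Bregman} bounds the permanent of a $0$--$1$ matrix with positive row sums $r_i$ by $\prod_i(r_i!)^{1/r_i}$. In order to sample perfect matchings, Huber~\cite{Huber} found a slightly weaker bound that can be proved by deleting the columns in any fixed order. Huber and Law~\cite{HuberLaw} gave a version with the explicit factors $(r_i+\frac12\log r_i+e-1)/e$.

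Our proof is self-contained, but it borrows ideas from two places. The function $g$ below is a variant of the factors in~\cite{Huber,HuberLaw}, and the comparison \eqref{eq:huber} is essentially Huber's induction step. From~\cite{BBKW} we take the idea of counting, for each host vertex, the tree vertices whose parents are mapped next to it, and the idea that a \emph{sparse fingerprint} can stand in for these counts. The new step is to sum Huber's product over all possible fingerprints with geometric weights. The sum satisfies a recursion in which the tree does not appear.

\subsection{Paper organisation}
Section~\ref{sec:overview} explains where the potential comes from, and is not needed for the proof. Section~\ref{sec:auxiliary} records two inequalities in one variable, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:concluding} discusses what remains open.

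\section{Proof overview}\label{sec:overview}
Embed $T$ one vertex at a time, parents before children, and let $U$ be the set of unused vertices of $G$. If the parent of the next vertex is mapped to $y$, then the next image is some $x\in U\cap N(y)$. We look for a \emph{potential} $W$ and a number $q$ such that
\[
    \sum_{x\in U\cap N(y)}W(U\setminus\{x\})\le qW(U)
    \qquad\text{for all $U$ and $y$.}
\]
If each partial embedding is given the weight $W(U)$, then the total weight grows by a factor of at most $q$ in each step.

Suppose first that we knew, for every host vertex $y$, the number $z(y)$ of later steps at which the image of the parent will be $y$. A vertex $x$ would then have $R_z(x)=\sum_{y\in N(x)}z(y)$ later chances to be used. Following Huber, consider $P(U,z)=\prod_{x\in U}g(R_z(x))$, where $g(k)\approx k$ satisfies $g(k+1)\ge g(k)e^{1/g(k)}$. Write $\mathbf 1_y$ for the indicator function of $y$, and put $\lambda=\sum_{x\in U\cap N(y)}1/g(R_z(x))$. Then
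\begin{equation}\label{eq:huber}
    \sum_{x\in U\cap N(y)}P(U\setminus\{x\},z)=\lambda P(U,z)
    \qquad\text{and}\qquad
    e^\lambda P(U,z)\le P(U,z+\mathbf 1_y).
\end{equation}
The inequality $\lambda\le e^{\lambda-1}$ now gains a factor of $e$ in each step. However, $z$ depends on the embedding, and summing over its possible initial values costs a factor of about $4^n$.

The remedy is to use a different tangent to the exponential function, namely
\[
    \lambda\le(q-1)+e^{\lambda-q}.
\]
This bounds the sum in \eqref{eq:huber} by $(q-1)P(U,z)+e^{-q}P(U,z+\mathbf 1_y)$. Hence $W(U)=\sum_ze^{-q|z|}P(U,z)$ is a potential, where $|z|=\sum_yz(y)$ and the sum runs over \emph{all} nonnegative integer vectors $z$. For $1\ll q\ll d$ only sparse vectors matter, and there are few of them. So $W(V(G))$ is at most about $\max_m e^{-qm}(dm/n)^n=(d/(eq))^n$, and multiplying by $q^n$ gives $(d/e)^n$.

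\section{An auxiliary lemma}\label{sec:auxiliary}
For integers $k\ge0$, define
\[
    g(k)=k+2+\log(k+1).
\]

\begin{lemma}\label{lem:g}
For every integer $k\ge0$ and every real $s\ge1$,
\[
    \textup{(i)}\quad g(k+1)\ge g(k)e^{1/g(k)},
    \qquad\qquad
    \textup{(ii)}\quad g(k)\le\frac se\exp\left(\frac{k+2+\log s}{s}\right).
\]
\end{lemma}

\begin{proof}
Since $e^u\le1+u+u^2$ for $0\le u\le1$, and $g(k)\ge k+2$, we have
\[
    g(k)e^{1/g(k)}\le g(k)+1+\frac1{k+2}
    \le g(k)+1+\log\frac{k+2}{k+1}=g(k+1).
\]
For (ii), the inequality $\log\frac{k+1}s\le\frac{k+1}s-1$ gives
\[
    g(k)\le\left(1+\frac1s\right)(k+1)+\log s\le e^{1/s}(k+1+\log s).
\]
Now apply $t\le(s/e)e^{t/s}$ with $t=k+1+\log s$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $V=V(G)$, $s=\sqrt d$ and $q=s+\log(s+1)$. Throughout, $z$ ranges over all functions $V\to\{0,1,2,\dots\}$, and we write $|z|=\sum_{y\in V}z(y)$ and $R_z(x)=\sum_{y\in N(x)}z(y)$. For $U\subseteq V$, define
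\[
    w(U,z)=e^{-q|z|}\prod_{x\in U}g(R_z(x))
    \qquad\text{and}\qquad
    W(U)=\sum_zw(U,z).
\]

We first bound $W$. Since $\sum_{x\in V}R_z(x)\le d|z|=s^2|z|$, Lemma~\ref{lem:g}(ii) gives
\[
    w(V,z)\le\left(\frac se\right)^n
    \exp\left(\frac{2+\log s}{s}\,n\right)e^{(s-q)|z|}.
\]
Moreover, $\sum_ze^{(s-q)|z|}=\bigl(\sum_{j\ge0}(s+1)^{-j}\bigr)^n=(1+1/s)^n\le e^{n/s}$. As $w(U,0)\ge1$ and $g\ge1$, every $U\subseteq V$ satisfies
\begin{equation}\label{eq:size}
    1\le W(U)\le W(V)\le\left(\frac se\right)^n
    \exp\left(\frac{3+\log s}{s}\,n\right).
\end{equation}

Next, we claim that for all $U\subseteq V$ and $y\in V$,
\begin{equation}\label{eq:step}
    \sum_{x\in U\cap N(y)}W(U\setminus\{x\})\le qW(U).
\end{equation}
Fix $z$ and let $\lambda=\sum_{x\in U\cap N(y)}1/g(R_z(x))$. Let $z+\mathbf 1_y$ be obtained from $z$ by adding $1$ to $z(y)$. This increases $|z|$ by $1$, increases $R_z(x)$ by $1$ for $x\in N(y)$, and leaves the other values $R_z(x)$ unchanged. So Lemma~\ref{lem:g}(i) gives $w(U,z+\mathbf 1_y)\ge e^{\lambda-q}w(U,z)$. Since $\lambda\le q-1+e^{\lambda-q}$, we obtain
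\[
    \sum_{x\in U\cap N(y)}w(U\setminus\{x\},z)
    =\lambda\,w(U,z)
    \le(q-1)\,w(U,z)+w(U,z+\mathbf 1_y).
\]
The map $z\mapsto z+\mathbf 1_y$ is injective, so $\sum_zw(U,z+\mathbf 1_y)\le W(U)$, and summing over $z$ proves \eqref{eq:step}.

Finally, order the vertices of $T$ as $v_1,\dots,v_n$ so that each vertex after the first has exactly one earlier neighbour, its \emph{parent}. Let
\[
    S_i=\sum_\varphi W(V\setminus\im\varphi),
\]
where $\varphi$ runs over the embeddings of $T[\{v_1,\dots,v_i\}]$ into $G$. For $i<n$, the extensions of such a $\varphi$ to $v_{i+1}$ correspond to the vertices $x\in U\cap N(y)$, where $U=V\setminus\im\varphi$ and $y$ is the image of the parent of $v_{i+1}$. Thus \eqref{eq:step} gives $S_{i+1}\le qS_i$. By \eqref{eq:size}, we also have $S_1\le nW(V)$ and $S_n\ge\inj(T,G)$. Therefore
\[
    \inj(T,G)\le nq^{n-1}W(V).
\]
Here $n/q\le n/s\le e^{n/s}$ and $q\le s+1+\log s\le s\,e^{(1+\log s)/s}$. Together with \eqref{eq:size}, these bounds yield
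\[
    \inj(T,G)\le\left(\frac{s^2}e\right)^n
    \exp\left(\frac{5+2\log s}{s}\,n\right)
    =\left(\frac de\right)^n\exp\left(\frac{\log d+5}{\sqrt d}\,n\right).
    \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
The degree assumption was used only in the inequality $\sum_xR_z(x)\le d|z|$. Hence Theorem~\ref{thm:main} also holds when $G$ is a digraph with all outdegrees at most $d$ and $T$ is oriented away from a root. In the proof, one sums over the in-neighbours of $x$ to define $R_z(x)$, and reads $N(y)$ as the out-neighbourhood of $y$.

The true order of the error term is still unknown. The complete $(d-1)$-ary trees considered in~\cite[Proposition~5.1]{BBKW} show that it is $\Omega(\log d/d)$, and this is expected to be the truth.

\begin{conjecture}[{Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite[Conjecture~5.2]{BBKW}}]
In Theorem~\ref{thm:main}, the term $(\log d+5)/\sqrt d$ can be replaced by $C\log d/d$ for an absolute constant $C$.
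\end{conjecture}

Our argument does not reach this bound. If $s$ is left as a free parameter and $q\approx d/s$, then Lemma~\ref{lem:g}(ii) costs about $\log s/s$ per vertex, while the sum over $z$ costs about $\log q/q$. The two costs balance at $s=\sqrt d$. Note that \eqref{eq:step} allows $y$ to be chosen arbitrarily at every step, whereas in an embedding it is dictated by a fixed tree. It would be interesting to find a potential that exploits this restriction.

\begin{thebibliography}{9}

\bibitem{Alon}
Noga Alon.
\newblock The number of spanning trees in regular graphs.
\newblock {\em Random Structures \& Algorithms}, 1(2):175--181, 1990.

\bibitem{BBKW}
Csongor Beke, Vladimir Bo\v{s}kovi\'c, Nina Kam\v{c}ev, and Yiting Wang.
\newblock Optimal bounds on spanning tree embeddings, 2026.
\newblock arXiv:2610.08362.

\bibitem{Bregman}
L.~M. Br\'egman.
\newblock Some properties of nonnegative matrices and their permanents.
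\newblock {\em Soviet Math. Dokl.}, 14:945--949, 1973.

\bibitem{Huber}
Mark Huber.
\newblock Exact sampling from perfect matchings of dense regular bipartite graphs.
\newblock {\em Algorithmica}, 44:183--193, 2006.
\newblock See also arXiv:math/0310059.

\bibitem{HuberLaw}
Mark Huber and Jenny Law.
\newblock Fast approximation of the permanent for very dense problems.
\newblock In {\em Proc. 19th ACM--SIAM Symposium on Discrete Algorithms}, pages 681--689, 2008.

\bibitem{Lee}
Hyunwoo Lee.
\newblock Anticoncentration of random spanning trees in almost regular graphs, 2026.
\newblock arXiv:2601.07740.

\end{thebibliography}
\end{document}
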